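\documentclass[reqno,letterpaper,11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\GL}{\mathbb{GL}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

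\title{A Short Proof of Gaussian Fluctuations\\ for Brownian Motions on $\mathbb{GL}_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of C\'ebron and Kemp that trace polynomials in
$(r,s)$-Brownian motions on $\GL_N$ have Gaussian fluctuations, with an error $O(\frac1N)$ in every
mixed moment. The product rule for the Laplacian gives an exact expression for these moments as a
finite sum over set partitions. In this sum the pairings have order one, and every other partition
comes with a negative power of $N$. The theorem, with its covariance and its rate, is read off from
this expression, and the rate improves to $O(\frac1{N^2})$ for moments of even order. We also
recover the description of the covariance by three free multiplicative Brownian motions.
\end{abstract}

\tableofcontents

\section{Introduction}

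The subject of this paper is the central limit theorem for traces of Brownian motions on the group
$\GL_N=\mathrm{GL}(N,\C)$, in the limit of large $N$.

Write $\M_N$ for the complex $N\times N$ matrices and $\tr=\frac1N\Tr$ for the normalized trace. For
many random matrices $B^N\in\M_N$, the trace $F^N$ of a polynomial in $B^N$ and its adjoint
concentrates around its mean, and the {\em fluctuation} $N(F^N-\E F^N)$ has a Gaussian limit. Results
of this kind are available for
\begin{itemize}
\item Gaussian and other unitarily invariant Hermitian ensembles \cite{Johansson,Cabanal};
\item Haar distributed unitary matrices \cite{DE};
\item the Brownian motion on the unitary group $\U_N$ \cite{LM,Dahlqvist}.
\end{itemize}
C\'ebron and Kemp \cite{CK} extended the last case to the $(r,s)$-Brownian motions $B^N_{r,s}$ on
$\GL_N$ (cf.\ Section \ref{s.bm}). This family contains the unitary Brownian motion, at
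$(r,s)=(1,0)$, and the standard Brownian motion on $\GL_N$, at $(r,s)=(\frac12,\frac12)$. Their test
functions are the {\em trace polynomials}: linear combinations of products of normalized traces of
words in several matrices and their adjoints. Our purpose is to give a simpler proof of their main
result \cite[Theorem 3.3 and Corollary 3.5]{CK}, which appears in full as Theorem \ref{main} and
Corollary \ref{c.main} below. For a single Brownian motion, it takes the following form.

\begin{theorem}[C\'ebron--Kemp]\label{t.summ}
Let $r,s\ge0$ and $t_1,\ldots,t_n\ge0$. Let $F^N_1,\ldots,F^N_k$ be the values of $k$ fixed trace
polynomials at $(B^N_{r,s}(t_1),\ldots,B^N_{r,s}(t_n))$, and put $X_i=N(F^N_i-\E F^N_i)$. As
$N\to\infty$, the vector $(X_1,\ldots,X_k)$ converges in distribution to a centered Gaussian vector.
Each mixed moment of the $X_i$ and their conjugates is within $O(\frac1N)$ of its limit.
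\end{theorem}

The proof consists of one identity, valid for every $N$:
\begin{equation}\label{e.intro}
\E(X_1\cdots X_k)=\sum_{\pi}N^{2|\pi|-k}\prod_{S\in\pi}\kappa_S(N^{-2}).
\end{equation}
Here $\pi$ ranges over the partitions of $\{1,\ldots,k\}$ with no singleton block, $|\pi|$ is the
number of blocks, and the $\kappa_S$ are explicit smooth functions on $\R$ that do not depend on
$N$. The exponent $2|\pi|-k$ is zero for pairings and negative otherwise, so \eqref{e.intro} is
Wick's formula up to $O(\frac1N)$. We verify the identity by differentiating once in time
(Lemma \ref{l.partition}).

\begin{remark}
Let us compare this with earlier proofs, and identify what we have borrowed.
\begin{itemize}
\item[(1)] The framework is that of \cite{CK}. On trace polynomials, the generator of the Brownian
motion acts as $\DD+N^{-2}\LL$, with $\DD$ of first order and $\LL$ of second order. This fact is due
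to Driver, Hall and Kemp \cite{DHK,Kemp} and to C\'ebron \cite{Cebron}; we include a proof. From
there, \cite{CK} polarizes, expands the semigroup around $e^{t\DD}$ to order $\lfloor k/2\rfloor$,
extracts the leading part of each term by an induction, and bounds the remainders in norm. Lemma
\ref{l.partition} replaces all of these steps. We never expand the semigroup, and there are no
remainders to carry along.
\item[(2)] On $\U_N$, L\'evy and Ma\"ida \cite{LM} use a martingale and the convergence of its
bracket. Dahlqvist \cite{Dahlqvist}, whose approach is the closest to ours, finds the order in $N$ of
all cumulants of traces. He does so through tensor-valued cumulants and a differential system indexed
by partitioned words, and he obtains the stronger conclusion that Laplace transforms converge.
\item[(3)] The recursion \eqref{e.K} that defines the $\kappa_S$ is not new. It is a Markovian form of
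the cumulant recursion of Lacoin, Rhodes and Vargas \cite{LRV} and of Friz, Gatheral and
Radoi\v{c}i\'c \cite{FGR}, and it is related to the Hamilton--Jacobi expansions of Brydges and
Kennedy \cite{BK}. Our contribution is to run it inside the algebra of trace polynomials, where it
can be checked in a few lines and where it displays all the powers of $N$ at once.
\end{itemize}
\end{remark}

The limit covariance also has an expression in terms of free probability, given in Theorem
\ref{t.cov}. For polynomials $p,q$ in one variable, evaluated at $B^N_{r,s}(T)$, the covariance of
the fluctuations of $\tr p$ and $\tr q$ converges to
\[ (r+s)\int_0^T\tau\big[\dot p(b_tc_{T-t})\,\dot q(b_td_{T-t})^*\big]\,dt, \]
where $\dot p(z)=z\frac{d}{dz}p(z)$, and $b,c,d$ are freely independent free multiplicative
$(r,s)$-Brownian motions. This formula is due to \cite{LM} on $\U_N$ and to \cite{CK} in general.

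Section \ref{s.background} defines the processes and the space of trace polynomials, and computes
the heat semigroup on that space. Section \ref{s.gaussian} states and proves the main theorem. The
only outside tools needed up to that point are basic It\^o calculus, Wick's formula and the method of
moments. Section \ref{s.cov}, on which the main theorem does not depend, derives the free
probabilistic form of the covariance.

\section{Background}\label{s.background}

The material in this section comes from \cite{Cebron,DHK,Kemp}. Sections \ref{s.bm} and \ref{s.P}
set up notation, and Section \ref{s.heat} proves the structure theorem for the Laplacian. Section
\ref{s.free} is used only in Section \ref{s.cov}.

\subsection{Brownian motions on $\GL_N$}\label{s.bm}

Fix $r,s\ge0$. Let $H_1,\ldots,H_{N^2}$ be an orthonormal basis of the Hermitian matrices for the
inner product $N\Tr(HH')$, and let $\beta$ be the list of the $2N^2$ matrices $\ii\sqrt r\,H_a$ and
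$\sqrt s\,H_a$. (When $r,s>0$, this is an orthonormal basis for the metric
$\langle\cdot,\cdot\rangle^N_{r,s}$ of \cite{CK}.) Sums over $\beta$ are computed with the following
``magic formulas,'' in which $\xi^1$ stands for $\xi$.

\begin{proposition}\label{p.magic}
For $\ex,\delta\in\{1,*\}$, put $\theta_{\ex\delta}=s-r$ if $\ex=\delta$, and
$\theta_{\ex\delta}=s+r$ otherwise. For all $M,M'\in\M_N$,
\[ \sum_{\xi\in\beta}\xi^\ex M\xi^\delta=\theta_{\ex\delta}\tr(M)I_N,\qquad
\sum_{\xi\in\beta}\tr(\xi^\ex M)\tr(\xi^\delta M')=\frac{\theta_{\ex\delta}}{N^2}\tr(MM'). \]
\end{proposition}

\begin{proof}
Every $M\in\M_N$ equals $N\sum_a\Tr(H_aM)H_a$. Applied to matrix units, this says
$\sum_a(H_a)_{pq}(H_a)_{mn}=\frac1N\delta_{pn}\delta_{qm}$. Hence $\sum_aH_aMH_a=\tr(M)I_N$ and
$\sum_a\tr(H_aM)\tr(H_aM')=N^{-2}\tr(MM')$. The Hermitian half of $\beta$ contributes $s$ times these
sums. The skew-Hermitian half contributes $-r$ times them if $\ex=\delta$, and $r$ times them
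otherwise.
\end{proof}

Let $W(t)=\sum_{\xi\in\beta}W_\xi(t)\xi$, where the $W_\xi$ are independent standard real Brownian
motions. The {\em $(r,s)$-Brownian motion} is the solution of
\begin{equation}\label{e.SDE}
dB^N_{r,s}(t)=B^N_{r,s}(t)\,dW(t)-\tfrac12(r-s)B^N_{r,s}(t)\,dt,\qquad B^N_{r,s}(0)=I_N.
\end{equation}
Since $\sum_\xi\xi^2=(s-r)I_N$, it is the left-invariant diffusion on $\GL_N$ with generator
$\frac12\sum_\xi\del_\xi^2$, where $\del_\xi f(g)=\frac{d}{du}\big|_{u=0}f(ge^{u\xi})$. Its
increments $B^N_{r,s}(u)^{-1}B^N_{r,s}(t)$, $u\le t$, are independent and stationary. The equation is
linear, so for fixed $N$ all moments of the entries are bounded on bounded time intervals.

Let $J$ be a finite index set. (Finiteness costs nothing, since each statement below involves only
finitely many indices.) Take independent copies $B^{j,N}_{r,s}$, $j\in J$, and times
$\T=(t_j)_{j\in J}$ with $t_j\ge0$. Put $B^N(\T)=(B^{j,N}_{r,s}(t_j))_{j\in J}$. Then
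$t\mapsto B^N(t\T)$ is a diffusion on $\GL_N^J$ with generator\footnote{The factor $\frac12$ is absent
from \cite[Definition 2.1]{CK}, though it is present in the explicit covariance formulas of that
paper. Removing it amounts to replacing $\T$ by $2\T$, so the theorem is the same under either
convention.}
\[ \tfrac12\T\cdot\Delta^N=\frac12\sum_{j\in J}\sum_{\xi\in\beta}t_j\,\del_{\xi_j}^2, \]
where $\del_{\xi_j}$ is $\del_\xi$ acting on the $j$th coordinate.

\subsection{The space $\PP(J)$}\label{s.P}

Consider words $w$ in the alphabet $J\times\{1,*\}$, and write $|w|$ for the length. Given
$g\in\M_N^J$, let $g^w$ be the product obtained by substituting $g_j^\ex$ for each letter $(j,\ex)$.
Let $\PP(J)$ be the algebra of complex polynomials in commuting variables $v_w$, one for each
nonempty word, with the convention $v_\emptyset=1$. It carries the following structures.
\begin{itemize}
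\item {\em Degree.} The variable $v_w$ has degree $|w|$. The elements of degree at most $n$ form a
finite-dimensional space $\PP_n$.
\item {\em Evaluation.} The map $P\mapsto[P]_N$ is the algebra homomorphism into functions on
$\M_N^J$ given by $[v_w]_N(g)=\tr(g^w)$. The value of $[P]_N$ at $(I_N,\ldots,I_N)$ is obtained by
setting every $v_w$ equal to $1$. It does not depend on $N$, and we call it $P(\one)$.
\item {\em Conjugation.} We get $P^*$ from $P$ by conjugating the coefficients, reversing the words,
and exchanging $1$ with $*$. Thus $[P^*]_N=\overline{[P]_N}$.
\end{itemize}

\subsection{Computation of the heat kernel}\label{s.heat}

\begin{theorem}\label{t.intertwine}
There are elements $\alpha_w\in\PP_{|w|}$ and $\gamma_{w,w'}=\gamma_{w',w}\in\PP_{|w|+|w'|}$,
depending on $r,s,\T$ but not on $N$, such that the operators
\[ \DD=\sum_w\alpha_w\frac{\del}{\del v_w},\qquad
\LL=\sum_{w,w'}\gamma_{w,w'}\frac{\del^2}{\del v_w\,\del v_{w'}} \]
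satisfy $\frac12(\T\cdot\Delta^N)[P]_N=[(\DD+N^{-2}\LL)P]_N$ for all $P\in\PP(J)$ and all $N$.
\end{theorem}

\begin{proof}
The derivative $\del_{\xi_j}$ acts on $g^w$ one factor at a time, turning $g_j$ into $g_j\xi$ and
$g_j^*$ into $\xi^*g_j^*$. By cyclicity of the trace, $\del_{\xi_j}[v_w]_N$ is a sum of terms
$\tr(\xi^\ex g^a)$ with $|a|=|w|$. Likewise $\del_{\xi_j}^2[v_w]_N$ is a sum of terms
$\tr(\xi^\ex g^a\xi^\delta g^b)$ with $|a|+|b|=|w|$. The words and exponents that occur depend only
on $w$ and $j$. By Proposition \ref{p.magic},
\[ \sum_\xi\tr(\xi^\ex g^a\xi^\delta g^b)=\theta_{\ex\delta}[v_av_b]_N,\qquad
\sum_\xi\tr(\xi^\ex g^a)\tr(\xi^\delta g^{a'})
=\frac{\theta_{\ex\delta}}{N^2}\Big[\frac{v_{aa'}+v_{a'a}}2\Big]_N. \]
Adding up these terms gives $\alpha_w$ and symmetric $\gamma_{w,w'}$, of the required degrees and
independent of $N$, with
\[ \frac12\sum_{j,\xi}t_j\,\del_{\xi_j}^2[v_w]_N=[\alpha_w]_N,\qquad
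\frac12\sum_{j,\xi}t_j\,(\del_{\xi_j}[v_w]_N)(\del_{\xi_j}[v_{w'}]_N)=\frac1{N^2}[\gamma_{w,w'}]_N. \]
Since $[P]_N$ is a polynomial in the functions $[v_w]_N$, the chain rule finishes the proof.
\end{proof}

From now on we use only the statement of Theorem \ref{t.intertwine}. Everything below therefore
holds for any such $\DD$ and $\LL$, and in particular for the operators $\DD^\T$ and $\LL^\T$ of
\cite{CK}. For $h\in\R$, put
\[ A_h=\DD+h\LL. \]
This operator kills constants and preserves each $\PP_n$, where $e^{tA_h}$ is an ordinary matrix
exponential.

\begin{corollary}\label{c.heat}
Let $h=N^{-2}$. For $P\in\PP(J)$, $g\in\GL_N^J$ and $t\ge0$, we have
$\E\big([P]_N(gB^N(t\T))\big)=[e^{tA_h}P]_N(g)$. In particular,
$\E\big([P]_N(B^N(\T))\big)=(e^{A_h}P)(\one)$.
\end{corollary}

\begin{proof}
Regard the left side as a linear functional $\ell_t$ of $P\in\PP_n$. In It\^o's formula for
$[P]_N(gB^N(t\T))$, the stochastic integral has mean zero, since its integrand has bounded moments.
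Theorem \ref{t.intertwine} then gives $\frac{d}{dt}\ell_t=\ell_t\circ A_h$, so
$\ell_t=\ell_0\circ e^{tA_h}$.
\end{proof}

\subsection{Free multiplicative Brownian motion}\label{s.free}

Let $x,y$ be freely independent semicircular Brownian motions in a tracial $W^*$-probability space
$(\mathscr A,\tau)$. The {\em free multiplicative $(r,s)$-Brownian motion} is the solution of the free
stochastic differential equation obtained from \eqref{e.SDE} by putting $\ii\sqrt r\,x+\sqrt s\,y$ in
place of $W$. We evaluate $P\in\PP(J)$ on $\mathscr A^J$ by using $\tau$ in place of $\tr$, and write
$[P]_\tau$ for the result. We quote the following law of large numbers from \cite{Biane} for
$(r,s)=(1,0)$, and from \cite[Theorem 1.6 and Section 6]{Kemp} for $r,s>0$.

\begin{theorem}\label{t.LLN}
Let $r,s>0$ or $(r,s)=(1,0)$. Let $(b^j)_{j\in J}$ be freely independent free multiplicative
$(r,s)$-Brownian motions, and put $b_\T=(b^j_{t_j})_{j\in J}$. Then
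$\E\big([v_w]_N(B^N(\T))\big)\to[v_w]_\tau(b_\T)$ as $N\to\infty$, for every word $w$.
\end{theorem}

\section{Gaussian Fluctuations}\label{s.gaussian}

Section \ref{s.carre} records the product rule for $A_h$. Section \ref{s.main} states the main
theorem and deduces convergence in distribution, and Section \ref{s.proof} contains the proof.

\subsection{The carr\'e du champ}\label{s.carre}

The {\em carr\'e du champ} of $\LL$ is the symmetric bilinear map
\[ \Gamma(P,Q)=\tfrac12\big(\LL(PQ)-\LL(P)Q-P\LL(Q)\big)
=\sum_{w,w'}\gamma_{w,w'}\frac{\del P}{\del v_w}\frac{\del Q}{\del v_{w'}}. \]
It sends $\PP_n\times\PP_{n'}$ into $\PP_{n+n'}$, and it vanishes when either argument is constant. A
second derivative of a product falls either twice on one factor or once on each of two factors.
Hence, for $Q_1,\ldots,Q_m\in\PP(J)$,
\begin{equation}\label{e.product}
A_h(Q_1\cdots Q_m)=\sum_i(A_hQ_i)\prod_{l\ne i}Q_l
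+2h\sum_{i<j}\Gamma(Q_i,Q_j)\prod_{l\ne i,j}Q_l.
\end{equation}

\subsection{Main theorem}\label{s.main}

As in \cite{CK}, for $P,Q\in\PP(J)$ we set
\begin{align*}
X^N_P&=N\Big([P]_N(B^N(\T))-\E\big([P]_N(B^N(\T))\big)\Big),\\
\sigma_\T(P,Q)&=2\int_0^1\Big(e^{t\DD}\,\Gamma\big(e^{(1-t)\DD}P,e^{(1-t)\DD}Q\big)\Big)(\one)\,dt.
\end{align*}
Let $\Pi(k)$ be the set of partitions of $\{1,\ldots,k\}$, and $\Pi_2(k)$ the subset of pairings.

\begin{theorem}\label{main}
For all $P_1,\ldots,P_k\in\PP(J)$,
\[ \E(X^N_{P_1}\cdots X^N_{P_k})=\sum_{\pi\in\Pi_2(k)}\prod_{\{i,j\}\in\pi}\sigma_\T(P_i,P_j)
+O\Big(\frac1N\Big). \]
When $k$ is even, the error is $O(\frac1{N^2})$.
\end{theorem}

Before the proof, we draw the usual consequences.

\begin{corollary}\label{c.main}
There is a centered complex Gaussian field $(Z_P)_{P\in\PP(J)}$, linear in $P$, with
$\overline{Z_P}=Z_{P^*}$ and $\E(Z_PZ_Q)=\sigma_\T(P,Q)$. The finite-dimensional distributions of
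$(X^N_P)_{P\in\PP(J)}$ converge to those of $(Z_P)_{P\in\PP(J)}$.
\end{corollary}

\begin{proof}
The variable $X^N_P$ is linear in $P$, and real when $P=P^*$. On the real vector space of
self-adjoint elements, $\sigma_\T$ is a limit of covariances by the case $k=2$ of Theorem \ref{main},
so it is real and positive semidefinite. Let $Z$ be a linear, centered, real Gaussian field on that
space with covariance $\sigma_\T$. Extend it $\C$-linearly, using
$P=\frac{P+P^*}2+\ii\frac{P-P^*}{2\ii}$. For self-adjoint $P_i$, Theorem \ref{main} and Wick's formula
show that all mixed moments of the $X^N_{P_i}$ converge to those of the $Z_{P_i}$. Gaussian laws are
determined by their moments, so the convergence holds in distribution. The general case follows by
linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.summ}]
We may assume $0=t_0\le t_1\le\cdots\le t_n$. The $n$ successive increments of $B^N_{r,s}$ have the
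joint law of $B^N(\T)$ with $\T=(t_j-t_{j-1})_{1\le j\le n}$, and $B^N_{r,s}(t_j)$ is the product of
the first $j$ of them. Each $F^N_i$ is thus a fixed trace polynomial in the increments, and so is its
conjugate. Now apply Theorem \ref{main} and Corollary \ref{c.main}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s.proof}

Fix $P_1,\ldots,P_k\in\PP(J)$, and let $h\in\R$. For nonempty $S\subseteq\{1,\ldots,k\}$, define
$K_S(t)\in\PP(J)$ by recursion on $|S|$:
\begin{equation}\label{e.K}
K_{\{i\}}(t)=e^{tA_h}P_i,\qquad
K_S(t)=2\sum_{\{S',S''\}}\int_0^te^{(t-u)A_h}\,\Gamma\big(K_{S'}(u),K_{S''}(u)\big)\,du
\quad(|S|\ge2).
\end{equation}
The sum is over the unordered splittings of $S$ into two nonempty parts. The degree of $K_S(t)$ is at
most $\sum_{i\in S}\deg P_i$. So the whole construction takes place in one finite-dimensional space,
and $K_S$ is a smooth function of $(t,h)$.

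\begin{lemma}\label{l.partition}
For $\pi\in\Pi(k)$, let $K_\pi=\prod_{S\in\pi}K_S$. Then
\[ e^{tA_h}(P_1\cdots P_k)=\sum_{\pi\in\Pi(k)}h^{k-|\pi|}K_\pi(t). \]
\end{lemma}

\begin{proof}
At $t=0$, only the partition into singletons contributes, and both sides equal $P_1\cdots P_k$. By
uniqueness for linear differential equations, it suffices to show that $\del_t-A_h$ kills the right
side.

Write $\rho\prec\pi$ if $\pi$ is obtained from $\rho$ by merging two blocks $S',S''$, and in that case
put
\[ G_{\rho,\pi}=2\,\Gamma(K_{S'},K_{S''})\prod_{S\in\rho\setminus\{S',S''\}}K_S. \]
By \eqref{e.K}, $(\del_t-A_h)K_S=2\sum_{\{S',S''\}}\Gamma(K_{S'},K_{S''})$, the sum being empty for a
singleton. Together with the product rule \eqref{e.product}, this gives
\[ (\del_t-A_h)K_\pi=\sum_{\rho:\,\rho\prec\pi}G_{\rho,\pi}-h\sum_{\rho:\,\pi\prec\rho}G_{\pi,\rho}. \]
Multiply by $h^{k-|\pi|}$ and sum over $\pi$. For each pair $\rho\prec\pi$, the term $G_{\rho,\pi}$
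appears twice: with coefficient $h^{k-|\pi|}$ from $K_\pi$, and with coefficient
$-h\cdot h^{k-|\rho|}$ from $K_\rho$. These cancel, because $|\rho|=|\pi|+1$.
\end{proof}

Let $\kappa_S(h)$ be the number obtained by evaluating $K_S(1)$ at $\one$. It is a smooth function of
$h$, defined without reference to $N$. Substituting $u=1-t$ in \eqref{e.K} shows that
\begin{equation}\label{e.kappa2}
\kappa_{\{i,j\}}(0)=\sigma_\T(P_i,P_j).
\end{equation}

Now take $h=N^{-2}$. By Corollary \ref{c.heat}, the mean of $[P_i]_N(B^N(\T))$ is
$m_i=\kappa_{\{i\}}(h)$. Apply Lemma \ref{l.partition} to $P_1-m_1,\ldots,P_k-m_k$. Since $A_h$ and
$\Gamma$ kill constants, this centering subtracts $m_i$ from $K_{\{i\}}$ and does not change $K_S$ for
$|S|\ge2$. When we set $t=1$ and evaluate at $\one$, every partition with a singleton therefore
contributes zero. Multiplying by $N^k$ and using Corollary \ref{c.heat} again, we obtain
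\begin{equation}\label{e.exact}
\E(X^N_{P_1}\cdots X^N_{P_k})
=\sum_{\substack{\pi\in\Pi(k)\\ \text{no singletons}}}N^{2|\pi|-k}\prod_{S\in\pi}\kappa_S(N^{-2}).
\end{equation}
In this finite sum, $\kappa_S(N^{-2})=\kappa_S(0)+O(N^{-2})$ by smoothness. The exponent $2|\pi|-k$ is
$0$ if $\pi$ is a pairing. Otherwise it is at most $-1$, and at most $-2$ when $k$ is even. In view of
\eqref{e.kappa2}, this proves Theorem \ref{main}. \hfill$\square$

\begin{remark}
Without centering, Lemma \ref{l.partition} applied to each subfamily of the $P_i$ is the
moment--cumulant relation. The $k$th joint cumulant of the variables $[P_i]_N(B^N(\T))$ is therefore
exactly $N^{2-2k}\kappa_{\{1,\ldots,k\}}(N^{-2})$. Since \eqref{e.K} is entire in $h$, this is a
convergent power series in $N^{-2}$.
\end{remark}

\section{Study of the covariance}\label{s.cov}

In this section we rederive \cite[Theorem 4.3 and Corollary 4.5]{CK}. The idea of representing the
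two inner semigroups in $\sigma_\T$ by two independent Brownian motions is taken from \cite{LM,CK}.
We assume that $r,s>0$ or $(r,s)=(1,0)$, so that Theorem \ref{t.LLN} applies.

\subsection{Characterization by free Brownian motions}

Applying Theorem \ref{t.intertwine} to $PQ$, $P$ and $Q$ gives
\begin{equation}\label{e.gradient}
[\Gamma(P,Q)]_N=\frac{N^2}2\sum_{j,\xi}t_j\,(\del_{\xi_j}[P]_N)(\del_{\xi_j}[Q]_N).
\end{equation}
Let $J'$ be the disjoint union of three copies of $J$, and write points of $\GL_N^{J'}$ as
$(g,g',g'')$. By substituting in words, we obtain from $P,Q\in\PP(J)$ two elements of $\PP(J')$ that
evaluate to $[P]_N(gg')$ and $[Q]_N(gg'')$. Let $\tilde\Gamma(P,Q)\in\PP(J')$ be their carr\'e du
champ for the times $(\T,0,0)$. By \eqref{e.gradient},
\begin{equation}\label{e.tilde}
[\tilde\Gamma(P,Q)]_N(g,g',g'')
=\frac{N^2}2\sum_{j,\xi}t_j\,\del_{\xi_j}\big([P]_N(gg')\big)\,\del_{\xi_j}\big([Q]_N(gg'')\big),
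\end{equation}
where the derivatives act on $g$.

\begin{theorem}\label{t.cov}
Let $b,c,d$ be three families of free multiplicative $(r,s)$-Brownian motions indexed by $J$, all of
whose members are freely independent. For $P,Q\in\PP(J)$,
\[ \sigma_\T(P,Q)=2\int_0^1[\tilde\Gamma(P,Q)]_\tau\big(b_{t\T},c_{(1-t)\T},d_{(1-t)\T}\big)\,dt. \]
\end{theorem}

\begin{proof}
Fix $t\in[0,1]$, and let $h=N^{-2}$. Let $B,C,C'$ be independent, with $B$ distributed as $B^N(t\T)$
and $C,C'$ as $B^N((1-t)\T)$. Corollary \ref{c.heat} gives
$[e^{(1-t)A_h}P]_N(g)=\E\big([P]_N(gC)\big)$, and likewise for $Q$ and $C'$. The functions being
averaged are polynomials in the entries of $g$ and $\bar g$ with integrable coefficients, so we may
differentiate under the expectation. By \eqref{e.gradient}, \eqref{e.tilde} and independence,
\[ \big[\Gamma(e^{(1-t)A_h}P,e^{(1-t)A_h}Q)\big]_N(g)=\E\big([\tilde\Gamma(P,Q)]_N(g,C,C')\big). \]
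Averaging over $g=B$ with Corollary \ref{c.heat} yields
\begin{equation}\label{e.three}
\Big(e^{tA_h}\Gamma\big(e^{(1-t)A_h}P,e^{(1-t)A_h}Q\big)\Big)(\one)
=\E\big([\tilde\Gamma(P,Q)]_N(B,C,C')\big).
\end{equation}
As $N\to\infty$, the left side tends to the integrand in the definition of $\sigma_\T$. On the right,
Theorems \ref{t.LLN} and \ref{main}, applied to $J'$, show that each $[v_w]_N(B,C,C')$ converges in
every $L^p$, $p<\infty$, to the constant $[v_w]_\tau(b_{t\T},c_{(1-t)\T},d_{(1-t)\T})$. The same then
holds for the polynomial $\tilde\Gamma(P,Q)$ in the $v_w$. Integrating over $t$ completes the proof.
\end{proof}

\subsection{The case of polynomials}

Let $J=\{1\}$ and $\T=(T)$. For $p\in\C[z]$, we write $\tr p$ for the element of $\PP(J)$ that
evaluates to $\tr p(g)$, and we put $\dot p(z)=z\frac{d}{dz}p(z)$.

\begin{corollary}\label{c.cov}
For $p,q\in\C[z]$,
\begin{align*}
\sigma_\T(\tr p,\tr q)&=(s-r)\int_0^T\tau\big[\dot p(b_tc_{T-t})\,\dot q(b_td_{T-t})\big]\,dt,\\
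\sigma_\T(\tr p,(\tr q)^*)&=(s+r)\int_0^T\tau\big[\dot p(b_tc_{T-t})\,\dot q(b_td_{T-t})^*\big]\,dt,
\end{align*}
and $\sigma_\T((\tr p)^*,(\tr q)^*)$ is the complex conjugate of $\sigma_\T(\tr p,\tr q)$.
\end{corollary}

\begin{proof}
Differentiating in $g$ gives $\del_\xi\tr p(gg')=\tr(\xi\,\dot p(g'g))$. For $\ex\in\{1,*\}$, it
follows from \eqref{e.tilde} and Proposition \ref{p.magic} that
\[ \big[\tilde\Gamma(\tr p,(\tr q)^\ex)\big]_N(B,C,C')
=\frac T2\,\theta_{1\ex}\tr\big[\dot p(CB)\,\dot q(C'B)^\ex\big]. \]
The law of $B^N_{r,s}(t)$ is invariant under transposition. Indeed, the Euler scheme for
\eqref{e.SDE} expresses it as a limit of products of i.i.d.\ factors whose law has this invariance.
Transposing inside the trace, we may therefore replace $CB$ and $C'B$ by $BC$ and $BC'$ without
changing the expectation. The two formulas follow by letting $N\to\infty$ in \eqref{e.three},
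integrating, and rescaling time by $T$. The last assertion follows from $Z_{P^*}=\overline{Z_P}$.
\end{proof}

\begin{remark}
The formulas in \cite{LM,CK} are written with the derivative along the unit circle, which is
$\ii\dot p$. In that notation the second formula above is unchanged, while the constant in the first
becomes $r-s$. (It is printed as $s-r$ in the arXiv version of \cite{CK}.)
\end{remark}

\end{document}
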